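\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\BDC}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\BDChol}{\mathbf{D}^{\mathrm{b}}_{\mathrm{hol}}}
\newcommand{\BDCSt}{\mathbf{D}^{\mathrm{b}}_{\mathrm{St}}}
\newcommand{\BEC}{\mathbf{E}^{\mathrm{b}}}
\newcommand{\ZEC}{\mathbf{E}^{0}}
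\newcommand{\ZECmero}{\mathbf{E}^{0}_{\mathrm{mero}}}
\newcommand{\Potimes}{\overset{+}{\otimes}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\SolE}{\mathrm{Sol}^{\mathrm{E}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\title{Holonomic $\D$-Modules as Complexes of\\ Stokes Local Systems}
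\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Ito identified the triangulated category of holonomic $\D$-modules with that of
$\CC$-constructible enhanced ind-sheaves, which carry Stokes data on every stratum of a stratification.
We show that both the strata and the ind-sheaves can be removed from this correspondence.
On a compact Moishezon manifold, and along a Stein compact subset of any complex manifold,
the category is a quotient of the homotopy category of Stokes local systems on dense Zariski open sets.
No other connected manifold has this property globally.
On an arbitrary complex manifold the same description holds relative to any locally finite covering
by interiors of Stein compact sets.
\end{abstract}

\section{Introduction}

The Riemann--Hilbert correspondence of M.~Kashiwara \cite{Kas84} describes regular holonomic
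$\D$-modules on a complex manifold $X$ by $\CC$-constructible sheaves.
Irregular singularities were brought in by A.~D'Agnolo and M.~Kashiwara \cite{DK16},
whose functor $\SolE_X$ embeds $\BDChol(\D_X)^{\rm op}$ into the category of enhanced ind-sheaves.
T.~Mochizuki \cite{Moc16} showed that its image is detected on holomorphic curves,
and T.~Kuwagaki \cite{Kuw21} gave a variant with sheaves over a Novikov ring.
Y.~Ito \cite[Theorem 1.1]{Ito20} described the image explicitly and obtained an equivalence
\begin{equation}\label{eq:Ito}
\SolE_X:\BDChol(\D_X)^{\rm op}\simto\BEC_{\CC\text{-}c}(\I\CC_X).
\end{equation}
An object on the right has a normal form on each stratum of some stratification,
after blow-ups and ramifications.
The gluing of the strata and the morphisms of higher degree are not described by these normal forms.
They are inherited from the derived category of all enhanced ind-sheaves.

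For meromorphic connections there is an older and more elementary correspondence.
It is due to P.~Deligne and B.~Malgrange on curves \cite{DMR07},
and to C.~Sabbah and T.~Mochizuki in general \cite{Sab13,Moc11},
after the resolution of turning points \cite{Ked11,Moc11}.
A meromorphic connection amounts to a \emph{Stokes local system},
that is, a local system $L$ on the complement of a hypersurface together with the rates of growth of its sections.

In this paper we show that Stokes local systems on $X$ itself suffice to describe
all holonomic complexes, whatever their supports.
Let $\St(X)$ be the category of Stokes local systems, the hypersurface being allowed to vary.
To $L\in\St(X)$ and to any point $x\in X$ we attach a finite dimensional vector space $\widehat L_x$.
It is defined by ordinary sheaf theory (Definition \ref{def:hat}) and computes the formal solutions at $x$.
We call a complex $L^\bullet$ \emph{acyclic} if $\widehat{L}^\bullet_x$ is exact for every $x$, and we set
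\[
\BDCSt(X):=\mathbf{K}^{\rm b}(\St(X))\,/\,\{\text{acyclic complexes}\}.
\]
There is a natural triangulated functor $\Psi:\BDCSt(X)\to\BDChol(\D_X)^{\rm op}$.
The same definitions apply to germs along a compact set $K\subset X$.
Recall that $K$ is \emph{Stein compact} if it has a basis of Stein neighborhoods.
A compact connected manifold is \emph{Moishezon} if it is bimeromorphic to a projective one;
every smooth complete algebraic variety is Moishezon.

\begin{theorem}\label{thm:A}
\begin{itemize}
\item[\rm(1)] For every Stein compact subset $K$ of a complex manifold $X$, we have an equivalence
\[
\Psi:\BDCSt(K)\simto\varinjlim_{\Omega\supset K}\BDChol(\D_\Omega)^{\rm op}.
\]
\item[\rm(2)] Let $X$ be a connected complex manifold.
Then $\Psi:\BDCSt(X)\to\BDChol(\D_X)^{\rm op}$ is an equivalence
if and only if $X$ is compact and Moishezon.
\end{itemize}
\end{theorem}

A simple example shows how smaller supports appear.
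Let ${\rm Log}$ be the local system spanned by $1$ and $\log z$ on $\CC^\times\subset\PP^1$.
The complex $\CC\to{\rm Log}\to\CC$ is an exact sequence of local systems,
but it is not acyclic at $0$ and $\infty$.
Up to a shift, $\Psi$ sends it to the sum of the delta modules at these two points.

Theorem \ref{thm:A} (1) also gives a correspondence on every complex manifold.
Let $(K_i)$ be a locally finite family of Stein compact sets whose interiors cover $X$,
for example closed coordinate balls, and put $K_I=\bigcap_{i\in I}K_i$.
Consider families of uniformly bounded complexes $L_I^\bullet$ of Stokes local systems along $K_I$,
with transitive morphisms $L_I^\bullet|_{K_J}\to L_J^\bullet$ for $I\subset J$ whose cones are acyclic.
They are the objects of a triangulated category $\BDCSt(K_\bullet)_{\rm cart}$ (see \S\ref{sec:glue}).

\begin{theorem}\label{thm:B}
For every complex manifold $X$ and every such family $(K_i)$, there is an equivalence of triangulated categories
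\[
\BDCSt(K_\bullet)_{\rm cart}\simto\BDChol(\D_X)^{\rm op}.
\]
\end{theorem}

The proofs start from \eqref{eq:Ito}.
Stokes local systems form a full subcategory of the abelian category $\ZEC_{\CC\text{-}c}(\I\CC_X)$,
whose objects we call reflexive.
The main point is to resolve every $\CC$-constructible complex by reflexive objects.
We do this by induction on the dimension, using fibrations by curves.
Along a Stein compact set such fibrations are provided by a form of Noether normalization
for polydiscs (Lemma \ref{lem:Weier}).

\begin{remark}
\begin{itemize}
\item[(1)] One step of the proof is that morphisms of positive degree are effaceable.
For algebraically constructible sheaves this is a theorem of M.~Nori \cite{Nor02},
extended to $\ell$-adic sheaves by O.~Barrett \cite{Bar21}.
For perverse sheaves and algebraic holonomic $\D$-modules it is due to A.~Beilinson \cite{Bei87a}.
We take the use of fibrations by curves from these papers,
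and the use of unipotent logarithmic connections from \cite{Bei87b}.
With finite coefficients, cohomology classes on Stein compact sets were effaced
by O.~Benoist \cite{Ben24} by another method.
\item[(2)] Lemma \ref{lem:Weier} combines high powers of functions, as in E.~Bishop's construction of
special analytic polyhedra \cite{Bis61}, with the circle-orbit argument of
G.~Binyamini and D.~Novikov \cite{BN17}.
The form of Theorem \ref{thm:B} follows the simplicial resolutions of coherent sheaves \cite{Gre80}.
\item[(3)] We do not know an earlier description of this kind, even for regular singularities
(Corollary \ref{cor:reg}).
\end{itemize}
\end{remark}

\section{Preliminary Notions and Results}

Complex manifolds are second countable and of pure dimension, usually denoted by $n$.
Hypersurfaces are closed and may be empty.

\subsection{Realization Functors}

Let $\T$ be a triangulated category with a bounded t-structure and heart $\A$.
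All our categories are homotopy categories of stable $\infty$-categories.
Hence they have filtered versions, and the inclusion of $\A$ extends to a t-exact functor
${\rm real}:\BDC(\A)\to\T$ (see \cite[3.1.10]{BBD} and \cite[Appendix]{Bei87a}).
We say that $\alpha:A\to N$ is \emph{killed} by $u:A'\to A$ if $\alpha u=0$,
and we use the same word for composition on the other side.

\begin{lemma}\label{lem:eff}
The following conditions are equivalent, and they imply that ${\rm real}$ is an equivalence.
\begin{itemize}
\item[\rm(i)] Every $A\to B[m]$ with $A,B\in\A$ and $m>0$ is killed by an epimorphism of $\A$.
\item[\rm(ii)] Every $A\to N$ with $A\in\A$ and $N\in\T^{\le-1}$ is killed by an epimorphism of $\A$.
\item[\rm(iii)] For every $N\in\T^{\le0}$ there are $A\in\A$ and $A\to N$ inducing an epimorphism on $\SH^0$.
\end{itemize}
\end{lemma}

\begin{proof}
To deduce (ii) from (i), kill the composite with the projection to the top cohomology of $N$,
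lift to the next truncation, and repeat.
To deduce (iii), apply (ii) to $\SH^0N\to(\tau^{\le-1}N)[1]$.
To deduce (i), apply (iii) to the fiber of $A\to B[m]$.
The last assertion is \cite[Proposition 3.1.16]{BBD} for the opposite category.
\end{proof}

For a full additive subcategory $\R\subset\A$ we consider the following condition.
\begin{itemize}
\item[(P)] For every $N\in\T^{\le0}$ there are $R\in\R$ and $R\to N$ inducing an epimorphism on $\SH^0$.
\end{itemize}
It holds if and only if the conditions of Lemma \ref{lem:eff} hold
and every object of $\A$ is a quotient of an object of $\R$.

\begin{lemma}\label{lem:res}
Assume that $\R$ is closed under kernels and satisfies {\rm(P)}.
Then $\T$ is equivalent, through ${\rm real}$, to the quotient of $\mathbf{K}^{\rm b}(\R)$
by the complexes which are exact in $\A$.
An object with cohomology in degrees $[a,b]$ comes from a complex in degrees $[a-2,b]$.
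\end{lemma}

\begin{proof}
By Lemma \ref{lem:eff} we may take $\T=\BDC(\A)$.
A complex in degrees $[a,b]$ receives a quasi-isomorphism from a complex $R^\bullet$ of objects of $\R$
in degrees $\le b$.
Replace the terms of degree $\le a-2$ by the single term $\Ker(R^{a-1}\to R^a)$.
This gives a bounded resolution, and we conclude by \cite[Proposition 1.6.5]{KS90}.
\end{proof}

\subsection{$\CC$-Constructible Enhanced Ind-Sheaves}

We use the notation of \cite{DK16,Ito20}, with the following abbreviations.
We put
\[
\T(X):=\BEC_{\CC\text{-}c}(\I\CC_X),\qquad \A(X):=\ZEC_{\CC\text{-}c}(\I\CC_X),\qquad \one:=\CC_X^\rmE .
\]
Thus $\A(X)$ is the heart of the standard t-structure of $\T(X)$.
We write $\otimes$, $\shom$, $\rmD$, $f^*$, $f^!$, $f_*$ for
$\Potimes$, $\mathbf{R}\mathcal{I}hom^+$, $\rmD^\rmE$, $\mathbf{E}f^{-1}$, $\mathbf{E}f^!$, $\mathbf{E}f_*$.
For subanalytic sets $Z$ locally closed and $U$ open, we put
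\[
N_Z:=\pi^{-1}\CC_Z\otimes N,\qquad \Gamma_UN:=\shom(\one_U,N),
\]
where $\pi:X\times\RR\to X$ is the projection.
The functors $f^*$ and $(\cdot)_Z$ are exact, so $f_*$ and $\Gamma_U$ are left exact.

On $\RR$-constructible objects we freely use adjunction, base change and biduality \cite[\S4]{DK16}.
In particular $\shom(N,N')\simeq\rmD(N\otimes\rmD N')$.
The embedding $e$ of $\RR$-constructible sheaves commutes with $\otimes$, $\rmD$, inverse images
and proper direct images.
The sheafification functor $\sh$ commutes with direct images and with restriction to open sets,
and $\sh\circ e\simeq{\rm id}$.
We call an object \emph{locally constant} if it is locally a finite direct sum of shifts of $\one$.

\begin{fact}[\cite{Ito20}, Theorems 2.5, 2.6, 3.26, Lemmas 3.16, 3.24 and Proposition 3.29]\label{fact}
\leavevmode
\begin{itemize}
\item[\rm(1)] The functor \eqref{eq:Ito} is an equivalence. It commutes with inverse images, and
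\[
\rmD\,\SolE(\M)\simeq\SolE(\DD\M)[2n],\quad
\SolE(\M(*Y))\simeq\SolE(\M)_{X\setminus Y},\quad
\sh\,\SolE(\M)\simeq\Sol(\M).
\]
If $\M$ is regular, then $\SolE(\M)\simeq e(\Sol(\M))$.
\item[\rm(2)] The categories $\T$ are stable under $\otimes$, $\shom$, $\rmD$, $f^*$, $f^!$
and proper direct images.
\item[\rm(3)] Each object of $\T(X)$ is locally constant on the strata of some complex stratification.
\item[\rm(4)] For a hypersurface $Y$, the functor $\SolE$ is an anti-equivalence from meromorphic connections
along $Y$ to the category $\ZECmero(\I\CC_{X(Y)})$ of objects with a modified quasi-normal form along $Y$.
\end{itemize}
\end{fact}

By (1), $\SolE(\M)$ is locally constant exactly where the cohomology modules of $\M$ are integrable connections.
The \emph{stalk} $N_x$ is the inverse image of $N$ to $\{x\}$, regarded as a complex of vector spaces.
The \emph{support} of $N$ is the closure of $\{x\mid N_x\ne0\}$; it is an analytic set.

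\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\rm(1)] We have
$\SolE(\M)_x\simeq(\CC\otimes^L_{\SO_x}\M_x)^*\simeq{\rm RHom}_{\D_x}(\M_x,\widehat\SO_x)$.
An object of $\T(X)$ whose stalks all vanish is zero.
\item[\rm(2)] If $\M$ is a holonomic module, then $\SH^k\SolE(\M)$ vanishes for $k<0$,
and its support has codimension $\ge k$.
\item[\rm(3)] An object of $\A(X)$ lies in $\ZECmero(\I\CC_{X(Y)})$ if and only if
it is locally constant off $Y$ and its stalks on $Y$ vanish.
\item[\rm(4)] Let $C$ be a connected non-compact Riemann surface and $N\in\T^{\le1}(C)$.
If $\SH^1N$ has discrete support, then $H^k(C;\sh N)=0$ for $k\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The first isomorphism is the compatibility with inverse images.
The second holds because $\widehat\SO_x$ is the dual of $\CC\otimes_{\SO_x}\D_x$.
A nonzero holonomic complex has a nonzero fiber at a general point of its support.

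(2) The inverse image of $\M$ to a stratum of codimension $c$ lies in degrees $[-c,0]$.

(3) Write such an object as $\SolE(\M)$.
Then $\M\simeq\M(*Y)$, and off $Y$ the complex $\M$ is an integrable connection in degree $0$.
Since localization is exact, $\M$ is a meromorphic connection. The converse is clear.

(4) The object $N$ is an iterated extension of objects with discrete support in degrees $\le1$
and of objects $\SolE(\V)[k]$, with $k\ge0$ and $\V$ a meromorphic connection.
Since $\Sol(\V)[1]$ is perverse, $\sh N$ lies in degrees $\le1$ and $\SH^1\sh N$ has discrete support.
Finally, a $\CC$-constructible sheaf on $C$ has no cohomology in degrees $\ge2$.
\end{proof}

By (1), exactness in $\A(X)$ can be checked on stalks.
Hence $\otimes$ is exact.
If $f$ is finite, then $f_*$ is exact and $f^*f_*N\to N$ induces epimorphisms on cohomology.

\subsection{Germs along Compact Sets}

For a compact set $K\subset X$ we put $\T(K):=\varinjlim_{\Omega\supset K}\T(\Omega)$,
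and likewise for the other categories.
Thus a property holds in $\T(K)$ if it holds on some neighborhood of $K$.
Cohomology on $K$ is the limit of the cohomology on its neighborhoods.
So $\T(K)^{\rm op}$ is a full triangulated subcategory of $\BDC(\D_X|_K)$.

We shall use H.~Cartan's \emph{Noetherian property}:
near a given compact set, the intersection of any family of closed analytic subsets
equals the intersection of a finite subfamily.

\section{Main Result}

In this section we prove Theorem \ref{thm:A} (1) and the ``if'' part of Theorem \ref{thm:A} (2).

\subsection{Stokes Local Systems}

Let $Y\subset X$ be a hypersurface and $U=X\setminus Y$.
Let $L$ be a local system of finite rank on $U$.

\begin{definition}
A \emph{growth function} on $L$ is a family of maps $\nu=\nu_y:L_y\setminus\{0\}\to\RR$, $y\in U$,
with the following property. If we put $\nu(0)=-\infty$, the sets
\[
\{v\in L_y\mid t+\nu_y(v)<0\},\qquad (y,t)\in U\times\RR,
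\]
are the stalks of a subsheaf of vector spaces $L_\nu\subset\pi^{-1}L$,
whose extension by zero to $X\times\overline\RR$ is $\RR$-constructible.
We put $\SF_\nu:=\pi^{-1}L/L_\nu$.
\end{definition}

Modifications, ramifications and good sets of irregular values are as in \cite[\S2.7]{Ito20}.

\begin{definition}\label{def:St}
A pair $(L,\nu)$ is a \emph{Stokes local system} along $Y$ if it satisfies the following conditions.
\begin{itemize}
\item[(i)] The function $\nu$ is bounded on nonzero vectors, locally on $U$.
\item[(ii)] Near each point of $Y$ there is a modification along $Y$ with the following property.
Near each point over $Y$, after a ramification, there are a good set of irregular values $\varphi_i$
(with multiplicities) and a finite covering by sectors.
On each sector $L$ has a basis $(e_i)$ such that
\[
\nu\Bigl(\sum_i c_ie_i\Bigr)-\max_{c_i\ne0}\Re\varphi_i
\]
is bounded, uniformly in $(c_i)\neq0$.
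\end{itemize}
A morphism $(L,\nu)\to(L',\nu')$ is a morphism of local systems $u$ such that,
locally on $X$, we have $\nu'\circ u\le\nu+c$ for a constant $c$.
We denote this category by $\St(X;Y)$, and we often omit $\nu$.
\end{definition}

This is a way of writing the classical notion:
the Stokes filtration $L_{\le\varphi}$ consists of the $v$ for which $\nu(v)-\Re\varphi$ is bounded above.
We extend $\SF_\nu$ by zero and put $E(L):=\CC_X^\rmE\Potimes\SF_\nu$.
We shall use the formula
\begin{equation}\label{eq:hom}
\Hom(\CC^\rmE\Potimes\SF,\ \CC^\rmE\Potimes\mathcal{G})\simeq
\varinjlim_{c\to+\infty}\Hom(\CC_{\{t\ge-c\}}\Potimes\SF,\ \mathcal{G}).
\end{equation}
It holds for complexes of sheaves on $X\times\RR$ when $\SF$ is supported over a compact subset of $X$
\cite[Proposition 4.7.9]{DK16}.

\begin{proposition}\label{prop:St}
The assignment $E$ is an equivalence $\St(X;Y)\simto\ZECmero(\I\CC_{X(Y)})$.
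\end{proposition}

\begin{proof}
On each line $\{y\}\times\RR$ the sheaf $\SF_\nu$ is a direct sum of sheaves $\CC_{[a,+\infty)}$.
Hence $\CC_{\{t\ge c\}}\Potimes\SF_\nu\simeq\SF_{\nu-c}$, and $E(L)$ is represented by the ind-sheaf
$\text{``}\varinjlim_c\text{''}\SF_{\nu-c}$.
This ind-sheaf is unchanged over any set on which $\nu$ is changed by a bounded amount.
So Definition \ref{def:St} gives $E(L)$ a modified quasi-normal form.

Now let $N\in\ZECmero(\I\CC_{X(Y)})$ and $L=\sh(N)|_U$.
A \emph{chart} of $N$ is a subanalytic open set $S\subset U$, relatively compact in $X$,
with an isomorphism $N_S\simeq\bigoplus_i\EE^{\psi_i}_{S|X}$ for continuous subanalytic functions $\psi_i$.
Small balls in $U$ are charts, and so are the images of small sectors.
Since modifications and ramifications are proper, $U$ has a covering by charts which is locally finite in $X$.
A chart determines a basis $(e_i)$ of $L|_S$ and the growth function
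$\nu_S(\sum c_ie_i)=\max_{c_i\ne0}\psi_i$.

By \eqref{eq:hom}, for connected $S$ the space $\Hom(\EE^\psi_{S|X},\EE^{\psi'}_{S|X})$
is $\CC$ if $\psi'-\psi$ is bounded above, and is zero otherwise.
Let $N'$ be a second object, with local system $L'$ and charts $S'$.
Each $S\cap S'$ has finitely many connected components.
The Mayer--Vietoris sequence for the covering by these sets therefore gives
\begin{equation}\label{eq:chart}
\Hom(N,N')=\{u:L\to L'\mid \nu'_{S'}\circ u-\nu_S\text{ is bounded above on each }S\cap S'\}.
\end{equation}
This makes $E$ a fully faithful functor.

Applied to the identity of $N$, the same computation shows that $\nu_S-\nu_{S'}$ is bounded on $S\cap S'$
for any two charts of $N$.
Take the sum in $\pi^{-1}L$ of the subsheaves $L_{\nu_S}$, extended by zero, over a locally finite covering.
It is of the form $L_\nu$ for a growth function $\nu$, and $\nu-\nu_S$ is bounded on every chart $S$.
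So $(L,\nu)$ is a Stokes local system, and $E(L)\simeq N$ by \eqref{eq:chart}.
\end{proof}

If $Y\subset Y'$, then $E(L)_{X\setminus Y'}$ lies in $\ZECmero(\I\CC_{X(Y')})$.
By the comparison of charts just made, the restriction of $(L,\nu)$ is a Stokes local system along $Y'$.
We put $\St(X):=\varinjlim_Y\St(X;Y)$.

\begin{definition}\label{def:hat}
Let $j:U\times\RR\to X\times\RR$ be the inclusion. For $x\in X$ we set
\[
\widehat L_x:=\varinjlim_{c\to+\infty}
\bigl\{s\in\Gamma(\{x\}\times\RR;\ j_*\SF_{\nu-c})\ \big|\ s=0\text{ for }t\ll0\bigr\}.
\]
A bounded complex $L^\bullet$ in $\St(X)$ is \emph{acyclic} if $\widehat L^\bullet_x$ is exact for all $x\in X$.
In $\St(K)$ we require this for all $x$ in a neighborhood of $K$.
The quotients of the bounded homotopy categories by the acyclic complexes are denoted by
$\BDCSt(X)$ and $\BDCSt(K)$.
\end{definition}

The next subsection shows that $\widehat L_x$ does not depend on $Y$,
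and that the transition maps in the limit are bijective.
If $\nu=0$ on nonzero vectors, then $\widehat L_x$ is the space of sections of $L$ on $B\setminus Y$
for a small ball $B$ around $x$.

\subsection{Reflexive Objects}

Let $F\in\A(X)$ be locally constant off a hypersurface $Y$. We put
\[
\overline F:=\SH^0\Gamma_{X\setminus Y}F .
\]
This does not depend on $Y$.
Indeed, for $Y'\supset Y$ the morphism $F\to\SH^0\Gamma_{X\setminus Y'}F$ is an isomorphism off $Y$,
because a hypersurface does not disconnect a ball.
It therefore becomes an isomorphism after applying $\SH^0\Gamma_{X\setminus Y}$.
The functor $F\mapsto\overline F$ is left exact, and it commutes with inverse images by submersions.

\begin{definition}
Such an object $F$ is \emph{reflexive} if $F\to\overline F$ is an isomorphism.
We denote by $\R(X)\subset\A(X)$ the full subcategory of reflexive objects.
For $L\in\St(X)$ we put $\Phi(L):=\overline{E(L)}$.
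\end{definition}

\begin{proposition}\label{prop:refl}
\begin{itemize}
\item[\rm(1)] The category $\R(X)$ is closed under kernels and extensions,
and $\Phi:\St(X)\to\R(X)$ is an equivalence.
\item[\rm(2)] Let $E(L)=\SolE(\V^\vee)$, where $\V^\vee$ is the dual of a meromorphic connection $\V$.
There are functorial isomorphisms
\[
\widehat L_x\simeq\Phi(L)_x\simeq(\V_x\otimes_{\SO_x}\widehat\SO_x)^\nabla .
\]
The dimension of these spaces is at most the rank of $L$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The first assertion follows from left exactness and the five lemma.
For $L,L'\in\St(X;Y)$ we have $\Phi(L)_U\simeq E(L)$, and hence
\[
\Hom(\Phi(L),\Phi(L'))=\Hom(\Phi(L),\Gamma_UE(L'))=\Hom(E(L),E(L')).
\]
A reflexive object $F$ equals $\overline{F_U}$.
So $\Phi$ is an equivalence by Lemma \ref{lem:basic} (3) and Proposition \ref{prop:St}.

(2) We have $\Gamma_UE(L)\simeq\rmD((\rmD E(L))_U)$.
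By \cite[Proposition 4.8.3]{DK16}, the dual of $\CC^\rmE\Potimes\SF$ is obtained from
the Verdier dual of $\SF$ by the substitution $t\mapsto-t$.
Hence $\Gamma_UE(L)\simeq\CC^\rmE\Potimes{\rm R}j_*\SF_{\nu-c}$ for every $c$.
Let $\mathcal{G}$ be the restriction of ${\rm R}j_*\SF_{\nu-c}$ to $\{x\}\times\RR$.
Formula \eqref{eq:hom} on the point $x$ gives
\[
\Phi(L)_x\simeq\varinjlim_{a\to+\infty}\Hom(\CC_{[-a,+\infty)},\mathcal{G}).
\]
Since $\mathcal{G}$ lies in degrees $\ge0$, this is the space of sections of $\SH^0\mathcal{G}$
which vanish for $t\ll0$. This proves the first isomorphism.

By Fact \ref{fact} (1) we also have $(\rmD E(L))_U\simeq\SolE(\V)[2n]$,
so that $\Gamma_UE(L)\simeq\SolE(\DD\V)$.
Its stalk is ${\rm RHom}_{\D_x}(\DD\V_x,\widehat\SO_x)$,
which is the de Rham complex of $\V_x\otimes\widehat\SO_x$. This proves the second isomorphism.
Finally, $\V_x$ is torsion free.
So $\V_x\otimes\widehat\SO_x$ embeds in a differential module of the same rank over
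the fraction field of $\widehat\SO_x$, whose field of constants is $\CC$.
\end{proof}

Thus $L^\bullet$ is acyclic if and only if $\Phi(L^\bullet)$ is exact.
We define $\Psi$ as the composite
\[
\BDCSt(X)\xrightarrow{\ \Phi\ }\BDC(\A(X))\xrightarrow{\ {\rm real}\ }\T(X)\simeq\BDChol(\D_X)^{\rm op},
\]
and similarly along a compact set.
By Lemma \ref{lem:res}, it is an equivalence as soon as the reflexive objects satisfy (P).

\begin{lemma}\label{lem:log}
Let $X$ be connected and let $Z$ be the support of the divisor of a nonzero meromorphic function $g$.
For $R\in\R(X)$ there is an epimorphism $R'\to R_{X\setminus Z}$ with $R'\in\R(X)$.
Off $Z$, the object $R'$ is locally constant wherever $R$ is.
\end{lemma}

\begin{proof}
Let $R$ correspond to a connection $\V$ of rank $r$ as in Proposition \ref{prop:refl} (2), with $Z\subset Y$.
Let $R'$ correspond to $\V^{r+1}$ with the flat connection
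\[
(v_k)_{0\le k\le r}\longmapsto\Bigl(\nabla v_k+v_{k-1}\frac{dg}{g}\Bigr)_{0\le k\le r},\qquad v_{-1}=0 .
\]
The projection to $v_0$ gives a morphism $R'\to R$.
Near a point outside $Z$, a branch of $\log g$ identifies it with a projection $R^{r+1}\to R$.
It remains to show that it is zero on the stalk at $x\in Z$.

Let $\mathbb{K}$ be the fraction field of $\widehat\SO_x$.
The form $dg/g$ has a simple pole, so it is not the differential of an element of $\mathbb{K}$.
Hence, if we adjoin an indeterminate $\ell$ with $d\ell=dg/g$, the constants of $\mathbb{K}(\ell)$ are still $\CC$.
Let $(v_k)$ be a formal flat section. Then
\[
w_k=\sum_{i=0}^kv_{k-i}\,\frac{\ell^i}{i!}\qquad(0\le k\le r)
\]
are flat sections of $\V_x\otimes\mathbb{K}(\ell)$.
If $v_0\ne0$, then $w_k$ has degree $k$ in $\ell$.
We would then have $r+1$ linearly independent flat sections of a module of rank $r$. So $v_0=0$.
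\end{proof}

\begin{lemma}\label{lem:point}
Let $K=K'$ be a projective manifold, or let $K'$ be a Stein compact neighborhood of a compact set $K$.
Let $N\in\T^{\le0}(K')$.
Assume that for each $x\in K'$ there are $G_x\in\A(K')$, reflexive near $x$,
and $G_x\to N$ inducing an epimorphism on $\SH^0$.
Then there are $R\in\R(K)$ and $R\to N$ in $\T(K)$ inducing an epimorphism on $\SH^0$.
\end{lemma}

\begin{proof}
On a projective or Stein manifold, every nowhere dense analytic subset lies in a hypersurface.
So $\overline{G_x}$ is defined near $K'$.
The morphism $G_x\to\overline{G_x}$ is an isomorphism outside a nowhere dense analytic set not containing $x$.
This set lies in the support $Z_x$ of a principal divisor with $x\notin Z_x$.
Lemma \ref{lem:log}, applied on each connected component, gives a reflexive $R_x$
and a morphism $R_x\to G_x$ which is onto outside $Z_x$.
The open sets complementary to finitely many of the $Z_x$ cover $K$.
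We take the sum of the corresponding $R_x$.
\end{proof}

\subsection{Weierstrass Polydiscs}

A hypersurface of a polydisc is in general not finite over a polydisc of smaller dimension.
The preparation theorem repairs this only near a point.
The next lemma repairs it near any compact set, at the cost of a finite map.
Let $\Delta^n$ be the open unit polydisc, let $\|\cdot\|$ be the maximum norm, and put
\[
\rho_k:\Delta^n\to\Delta^n,\qquad \rho_k(z)=(z_1^k,\dots,z_n^k).
\]

\begin{lemma}\label{lem:Weier}
Let $n\ge1$, let $D\subset\Delta^n$ be a nowhere dense closed analytic subset, and let $K\subset\Delta^n$ be compact.
There are $k\ge1$ and a set of positive measure of vectors $v\in\CC^n$ with the following property.
There exist linear coordinates $(w,s)\in\CC\times\CC^{n-1}$ with $\{s=0\}=\CC v$,
an open polydisc $S\subset\CC^{n-1}$, and $0<c_0<c_1$, such that:
\begin{itemize}
\item[\rm(i)] $\rho_k(K)\subset\{|w|<c_0\}\times S$ and $\{|w|<c_1\}\times S\subset\Delta^n$;
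\item[\rm(ii)] $\{c_0<|w|<c_1\}\times S$ meets neither $\rho_k(D)$ nor $\{z_1\cdots z_n=0\}$.
\end{itemize}
In particular $\rho_k(D)\cap(\{|w|<c_1\}\times S)$ is finite over $S$.
\end{lemma}

\begin{proof}
We may assume that $D$ is a hypersurface.
Choose $0<r<r_1<r_2<r_3<1$ with $K\subset\{\|z\|\le r\}$.
Put $D_1=D\cap\{\|z\|\le r_3\}$, and let $A$ be the set of $u$ with $r_1\le|u_i|\le r_2$ for all $i$.
Let $G_k$ be the group generated by the scalars of modulus one and by the diagonal matrices
whose entries are $k$-th roots of unity.

By Lelong's inequality, a ball of small radius $\delta$ centered on $D_1$
contains a piece of $D$ of volume at least a constant times $\delta^{2n-2}$.
Since $D$ has locally finite volume, $D_1$ is covered by $O(\delta^{2-2n})$ balls of radius $\delta$.
Its orbit under the circle is then covered by $O(\delta^{1-2n})$ such balls.
So the $\delta$-neighborhood of $G_kD_1$ has volume $O(k^n\delta)$.
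Take $\delta=k^{-n-1}$ with $k$ large.
Then the set of $u\in A$ such that
\begin{equation}\label{eq:far}
{\rm dist}(G_ku,\,D)\ge k^{-n-1}
\end{equation}
has positive measure, and so does its image under $\rho_k$.

Let $v=\rho_k(u)$ for such a $u$, and number the coordinates so that $|v_n|=\|v\|$. Put
\[
w=z_n,\qquad s_i=z_i-\frac{v_i}{v_n}z_n,\qquad \varepsilon=3r^k,\qquad S=\{\|s\|<\varepsilon\},
\]
and $c_0=|v_n|-\varepsilon$, $c_1=|v_n|+\varepsilon$.
On $\rho_k(K)$ we have $|w|\le r^k$ and $\|s\|\le2r^k$.
We also have $r_1^k\le|v_i|\le r_2^k$ and $\|z\|\le|w|+\|s\|$.
So (i) holds for large $k$, uniformly in $u$.

Let $z=(w/v_n)v+(s,0)$ be a point of the set in (ii).
For $\theta=\arg(w/v_n)$ we have $\|z-e^{i\theta}v\|<2\varepsilon$. Hence
\[
z_j=e^{i\theta}u_j^k(1+\eta_j),\qquad|\eta_j|\le6(r/r_1)^k .
\]
For large $k$ it follows that $z_j\ne0$, and that each point of $\rho_k^{-1}(z)$
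is within $6(r/r_1)^k$ of $G_ku$.
This is eventually smaller than $k^{-n-1}$, so $z\notin\rho_k(D)$ by \eqref{eq:far}.

By (ii), the set in the last assertion is proper over $S$.
Its fibers are compact analytic subsets of a disc, hence finite.
\end{proof}

We recover a form of Bishop's theorem \cite{Bis61}.

\begin{corollary}\label{cor:Noether}
Let $K$ be a compact subset of a Stein manifold of dimension $n$, and let $x\in K$.
There are an open neighborhood $W$ of $K$ and a finite map $f:W\to\Delta^n$ which is \'etale at $x$.
\end{corollary}

\begin{proof}
Restrict a closed embedding to a large polydisc.
This gives a finite map $f:W\to\Delta^m$ which is immersive at $x$.
Suppose that $m>n$.
After an automorphism of $\Delta^m$, no coordinate of $f(x)$ vanishes.
Apply Lemma \ref{lem:Weier} to $f(W)$ and $f(K)$, with $v$ outside the image of $d(\rho_kf)_x$.
Then $s\circ\rho_k\circ f$, restricted to the preimage of $\{|w|<c_1\}\times S$,
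is finite over $S\simeq\Delta^{m-1}$ and immersive at $x$. We repeat this until $m=n$.
\end{proof}

\subsection{Fibrations by Curves}

A \emph{standard pair} $(\Omega,K)$ of dimension $n$ is either $(\PP^n,\PP^n)$,
or an open polydisc $\Omega\subset\CC^n$ with a closed polydisc $K\subset\Omega$.
For a hypersurface $D\subset\Omega$, let $\T_D\subset\T(\Omega)$ be the full subcategory
of objects which are locally constant off $D$.

\begin{proposition}\label{prop:fib}
Let $(\Omega,K)$ be a standard pair of dimension $n\ge1$, let $D\subset\Omega$ be a hypersurface, and let $x\in K$.
There exist
\begin{itemize}
\item[-] a standard pair $(S,K_S)$ of dimension $n-1$,
\item[-] an open set $W\ni x$, which is the complement of a point outside $D$ if $\Omega=\PP^n$,
and a neighborhood of $K$ otherwise,
\item[-] a holomorphic map $p:W\to S$, finite on $D\cap W$, with $p(K\cap W)\subset K_S$,
\item[-] triangulated functors $\Pi_*:\T_D\to\T(S)$ and $\Pi^*:\T(K_S)\to\T(K)$,
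\item[-] a natural morphism $\epsilon:\Pi^*\Pi_*N\to N$ in $\T(K)$ and a morphism $\eta:\one\to\Pi_*\one$,
\end{itemize}
with the following properties.
\begin{itemize}
\item[\rm(a)] The object $\Pi^*A$ is $p^*A$ on $W$ and has zero stalks outside $W$.
The morphism $\epsilon\circ\Pi^*\eta$ is an isomorphism on $W$.
\item[\rm(b)] If $F\in\A(\Omega)$ is supported on $D$, then $\Pi_*F\in\A(S)$ and
$\epsilon:\Pi^*\Pi_*F\to F$ is an epimorphism.
\item[\rm(c)] Let $N\in\T_D$, and let $\Sigma\subset D$ be a closed analytic subset.
Assume that $\SH^1N$ is supported on $D$ and that $\SH^kN$ is supported on $\Sigma$ for $k\ge2$.
Then $\SH^k\Pi_*N$ is supported on $p(\Sigma\cap W)$ for $k\ge2$.
\end{itemize}
Moreover, we may require either one of the following.
\begin{itemize}
\item[\rm(d)] The map $p$ is a submersion at $x$.
\item[\rm(e)] We have $p(x)\notin p(\Sigma\cap W)$, for a given closed analytic subset $\Sigma\subset D$
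of codimension $\ge2$ in $\Omega$ with $x\notin\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $\Omega=\PP^n$.
Let $p$ be the projection from a point $o\notin D\cup\{x\}$, and $W=\PP^n\setminus\{o\}$.
Then (d) holds.
The lines joining $x$ to $\Sigma$ sweep out a set of dimension $\le n-1$, so (e) holds for general $o$.
Let $b:\tl\Omega\to\PP^n$ be the blow-up at $o$, and let $q:\tl\Omega\to S=\PP^{n-1}$ be the induced $\PP^1$-bundle.
We put
\[
Q=b^{-1}(W),\qquad\tl N=b^*N,\qquad\Pi^*A=b_*\bigl((q^*A)_Q\bigr).
\]

Suppose next that $\Omega$ is a polydisc.
For (d), we identify $\Omega$ with $\Delta^n$ so that no coordinate of $x$ vanishes.
For (e), we identify it so that $x=0$.
Apply Lemma \ref{lem:Weier} and write $\rho=\rho_k$.
In the case (e) we choose $v$ with $\CC v\cap\rho(\Sigma)=\emptyset$.
This is possible because $0\notin\rho(\Sigma)$ and the cone over $\rho(\Sigma)$ has measure zero.
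Let $q$ be the projection from $\tl\Omega=\{|w|<c_1\}\times S$ to $S$, and fix $c\in(c_0,c_1)$. We put
\[
Q=\{|w|<c\}\times S,\quad W=\rho^{-1}(Q),\quad p=q\rho,\quad
\tl N=(\rho_*N)|_{\tl\Omega},\quad\Pi^*A=p^*A .
\]
For $K_S$ we take a closed polydisc in $S$ containing $p(K)$.

In both cases $(\tl\Omega,Q)$ is locally a product over $S$, the closure of $Q$ is proper over $S$,
and $\tl N$ is locally constant near the boundary of $Q$. We define
\[
\Pi_*N:=q_*\Gamma_Q\tl N .
\]

Let us check that $\Pi_*N$ is $\CC$-constructible.
For $\PP^n$ this follows from Fact \ref{fact} (2).
For the polydisc, write $\tl N=\SolE(\M)$.
By truncation we may assume that $\M$ is a module.
On $\{c_0<|w|<c_1\}\times S$ it is an integrable connection, and it comes from the annulus since $S$ is simply connected.
Extend it to $\{c_0<|w|\le\infty\}\times S$ as a meromorphic connection which is regular along $w=\infty$.
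Gluing gives a holonomic module on $\PP^1\times S$; let $N'$ be its enhanced solution complex.
Then $\Pi_*N$ is the direct image of $\Gamma_QN'$ by the projection to $S$.
The cone of $N'\to\Gamma_QN'$ depends only on $N'$ near the complement of $Q$.
So it is the image under $e$ of an $\RR$-constructible complex pulled back from $\PP^1$,
and its direct image to $S$ is constant.
The direct image of $N'$ is $\CC$-constructible by Fact \ref{fact} (2). Hence so is $\Pi_*N$.

Adjunction gives a morphism $(q^*\Pi_*N)_Q\to\tl N_Q$.
For $\PP^n$, we apply $b_*$ and compose with $N_W\to N$.
For the polydisc, we pull back to $W$ and compose with $\rho^*\rho_*N\to N$.
This defines $\epsilon$.
The morphism $\eta$ is adjoint to the natural morphism $\one_Q\to\tl{\one}$. Now (a) is clear.
In (b), the stalk of $\Pi_*F$ at $s$ is the sum of the $F_y$ over the finite set $D\cap p^{-1}(s)$,
and $\epsilon$ is given by the projections.

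To prove (c), let $s\notin p(\Sigma\cap W)$.
Put $C=Q\cap q^{-1}(s)$, which is a line or a disc, and let $j:C\to q^{-1}(s)$ be the inclusion.
Let $M$ be the inverse image of $\Gamma_Q\tl N$ to $q^{-1}(s)$.
Near a boundary point of $C$, the object $M$ is a sum of shifts of $e({\rm R}j_*\CC_C)$.
Hence $\sh M\simeq{\rm R}j_*\sh(\tl N|_C)$. By base change,
\[
(\Pi_*N)_s\simeq{\rm R}\Gamma(q^{-1}(s);\sh M)\simeq{\rm R}\Gamma(C;\sh(\tl N|_C)).
\]
The object $\tl N|_C$ lies in degrees $\le1$ and its $\SH^1$ has finite support.
So Lemma \ref{lem:basic} (4) applies.
\end{proof}

The naturality of $\epsilon$ will be used as follows.
Let $\alpha:N\to N'$ be a morphism in $\T_D$ and let $u:A\to\Pi_*N$ be a morphism in $\T(K_S)$. Then
\begin{equation}\label{eq:kill}
\Pi_*\alpha\circ u=0\quad\Longrightarrow\quad\alpha\circ\epsilon\circ\Pi^*u=0 .
\end{equation}

\subsection{Resolutions by Reflexive Objects}

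\begin{proposition}\label{prop:std}
For every standard pair $(\Omega,K)$, the subcategory $\R(K)$ of $\T(K)$ satisfies {\rm(P)}.
\end{proposition}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial.
Whenever finitely many objects and morphisms of $\T(K)$ are given,
we shrink $\Omega$ so that they are defined on $\Omega$.
We then choose a standard pair $(\Omega,K')$ with $K$ in the interior of $K'$,
and we apply Proposition \ref{prop:fib} to $(\Omega,K')$.

\smallskip
\emph{Step 1.}
Let $F\in\A(\Omega)$ be supported on a hypersurface $D$, and let $G\in\A(\Omega)$ be locally constant off $D$.
Let $\alpha:F\to G[m]$ with $m\ge2$.
We claim that, for any data as in Proposition \ref{prop:fib},
$\alpha$ is killed by an epimorphism $\Pi^*A\to F$ with $A\in\R(K_S)$.

By (b), and by (c) with $\Sigma=\emptyset$, we have $\Pi_*F\in\A(S)$ and $\Pi_*G[m]\in\T^{\le-1}(S)$.
By induction, $\Pi_*\alpha$ is killed by an epimorphism $u:A\to\Pi_*F$ with $A$ reflexive.
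The morphism $\epsilon\circ\Pi^*u$ is an epimorphism by (a) and (b), and it kills $\alpha$ by \eqref{eq:kill}.

\smallskip
\emph{Step 2.}
Let $F,G\in\A(\Omega)$ be locally constant on $U=\Omega\setminus D$.
We claim that every $\alpha:F_U\to G[m]$ with $m\ge2$ is killed by an epimorphism of $\A(K)$.

Put $N=\shom(F_U,G)=\rmD(F_U\otimes\rmD G)$, and let $\gamma:\one\to N[m]$ be adjoint to $\alpha$.
By Lemma \ref{lem:basic} (3) we have $F_U\otimes\rmD G\simeq\SolE(\V)[2n]$
for a meromorphic connection $\V$ along $D$.
Hence $N\simeq\SolE(\DD\V)$.
By Lemma \ref{lem:basic} (2), $N$ satisfies the assumption of (c) with a set $\Sigma\subset D$ of codimension $\ge2$.

Fix $x\in K'\setminus\Sigma$ and choose data satisfying (e).
Put $S^\circ=S\setminus p(\Sigma\cap W)$. The composite
\[
\one_{S^\circ}\longrightarrow\one\xrightarrow{\ \eta\ }\Pi_*\one\xrightarrow{\ \Pi_*\gamma\ }\Pi_*N[m]
\]
factors through $(\Pi_*N)_{S^\circ}[m]$, which lies in $\T^{\le-1}(S)$ by (c).
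By induction, it is killed by an epimorphism $A\to\one_{S^\circ}$.
By \eqref{eq:kill} we obtain a morphism $P_x:=\Pi^*A\to\one$ in $\A(K')$ which kills $\gamma$.
By (a) it is onto over $p^{-1}(S^\circ)$.
Near $K'$, the complement $Z_x$ of $p^{-1}(S^\circ)$ is a closed analytic set, and $x\notin Z_x$.

In the interior of $K'$, the intersection of all the $Z_x$ is contained in $\Sigma$.
By the Noetherian property, the same holds near $K$ for finitely many of them.
Let $P$ be the sum of the corresponding $P_x$.
Then $P\to\one$ kills $\gamma$ and is onto over $U$, near $K$.
Hence $F_U\otimes P\to F_U$ is an epimorphism which kills $\alpha$.

\smallskip
\emph{Step 3.} We prove condition (i) of Lemma \ref{lem:eff} in $\T(K)$.
Call $\alpha:F\to G[m]$ \emph{decomposable} if it is a product of $m$ morphisms of degree one
between objects of $\A(K)$.
A decomposable morphism is killed by an epimorphism onto $F$ and by a monomorphism from $G$.
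We show by induction on $m$ that every $\alpha$ is decomposable. The case $m=1$ is trivial.

Let $m\ge2$.
If $\alpha$ is killed by an epimorphism or by a monomorphism,
then it is a product of morphisms of degrees $1$ and $m-1$, and so it is decomposable.
Choose a hypersurface $D$ off which $F$ and $G$ are locally constant.
By Step 2 the restriction of $\alpha$ to $F_U$ is decomposable.
Hence it is killed by a monomorphism $G\to G'$, and $F\to G'[m]$ factors through some $\beta:F_D\to G'[m]$.
By Step 1, applied with a larger hypersurface, $\beta$ is decomposable.
Hence it is killed by a monomorphism $G'\to G''$.
The monomorphism $G\to G''$ kills $\alpha$, so $\alpha$ is decomposable.

\smallskip
\emph{Step 4.} It remains to show that every $F\in\A(K)$ is a quotient of a reflexive object.
Let $D$ be the support of a principal divisor such that $F$ is locally constant on $U=\Omega\setminus D$.
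Since $F_U\simeq(\overline F)_U$, Lemma \ref{lem:log} gives an exact sequence
\[
0\to G\to R\to F_U\to0
\]
in $\T_D$ with $R$ reflexive.
Let $\alpha$ be the product $F_D\to F_U[1]\to G[2]$ of the classes of the extensions $F$ and $R$.

Fix $x\in K'$ and choose data satisfying (d).
By Step 1, $\alpha$ is killed by an epimorphism $\Pi^*A\to F_D$ with $A$ reflexive.
So the composite $\Pi^*A\to F_D\to F_U[1]$ lifts to $R[1]$.
We obtain a morphism of exact sequences
\[
\begin{array}{ccccccccc}
0&\to&R&\to&G_x&\to&\Pi^*A&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&F_U&\to&F&\to&F_D&\to&0.
\end{array}
\]
The outer vertical arrows are epimorphisms, hence so is the middle one.
Since $p$ is a submersion at $x$, the object $\Pi^*A$ is reflexive near $x$.
By Proposition \ref{prop:refl} (1), so is $G_x$. We conclude by Lemma \ref{lem:point}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a Stein compact subset of a complex manifold, or a compact Moishezon manifold.
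Then $\R(K)$ satisfies {\rm(P)}. Consequently the functors
\[
\BDCSt(K)\xrightarrow{\ \Phi\ }\BDC(\A(K))\xrightarrow{\ {\rm real}\ }\T(K)
\]
are equivalences.
An object of $\T(K)$ with cohomology in degrees $[a,b]$ comes from a complex of Stokes local systems
in degrees $[a-2,b]$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:eff} and \ref{lem:res} and Proposition \ref{prop:refl}, it suffices to prove (P).
Let $N\in\T^{\le0}(K)$.

Suppose that $K$ is Stein compact.
Then $N$ is defined on a Stein neighborhood of $K$, and in it we choose a Stein compact neighborhood $K'$ of $K$.
For $x\in K'$, let $f:W\to\Delta^n$ be given by Corollary \ref{cor:Noether} for $K'$.
By Proposition \ref{prop:std}, along a closed polydisc containing $f(K')$ there is a morphism
$R\to f_*N$, with $R$ reflexive, inducing an epimorphism on $\SH^0$.
Then $f^*R\to f^*f_*N\to N$ also induces an epimorphism on $\SH^0$, and $f^*R$ is reflexive near $x$.
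So Lemma \ref{lem:point} applies.
If $K$ is a projective manifold, we argue in the same way with a finite map to $\PP^n$ which is \'etale at $x$.

Suppose finally that $K=X$ is Moishezon.
By \cite[Theorem 7.3]{Art70} it is an algebraic space,
so there is an \'etale surjection $V\to X$ from a smooth affine scheme of finite type.
By resolution of singularities, $V$ is a dense Zariski open subset of a projective manifold $X'$,
possibly disconnected, to which this map extends as $g:X'\to X$.
Every nowhere dense analytic subset $Z\subset X$ lies in a hypersurface.
Indeed, take a hypersurface $H\supset g^{-1}(Z)$ and the image of the closure of $H\cap V$.

By the projective case there is a morphism $R\to(g^*N)_V$, with $R\in\R(X')$,
inducing an epimorphism on $\SH^0$.
Since $(g^*N)_V\simeq(g^!N)_V$, we get a morphism
\[
\SH^0g_*R\longrightarrow g_*R\longrightarrow g_*g^!N\longrightarrow N .
\]
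For $x\in X$, choose $y\in V$ over $x$. It is isolated in $g^{-1}(x)$.
So $R_y$ is a direct summand of $(\SH^0g_*R)_x$, and it maps onto $\SH^0N_x$.
Moreover $\SH^0g_*R$ is reflexive.
Indeed, if $U$ is the complement of a hypersurface of $X$, then
$\Gamma_Ug_*\simeq g_*\Gamma_{g^{-1}U}$ and $\SH^0\Gamma_{g^{-1}U}R\simeq R$.
\end{proof}

\begin{corollary}\label{cor:reg}
Let $K$ be as in Theorem \ref{thm:main}.
Consider the bounded homotopy category of local systems on complements of hypersurfaces, along $K$.
Its quotient by the complexes whose local invariants are exact at every point
is equivalent to the category of $\CC$-constructible complexes along $K$.
\end{corollary}

\begin{proof}
The operations in the proofs above, including $\Pi_*$ and the construction of Lemma \ref{lem:log},
preserve the full subcategory $e(\BDC_{\CC\text{-}c})$.
So (P) holds in this subcategory.
Its reflexive objects are the $\Phi(L)$ with $\nu=0$.
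\end{proof}

\section{Arbitrary Complex Manifolds}

In this section we prove Theorem \ref{thm:B} and the ``only if'' part of Theorem \ref{thm:A} (2).

\subsection{Systems of Stokes Local Systems}\label{sec:glue}

Let $(K_i)$ be a locally finite family of Stein compact subsets of $X$ whose interiors cover $X$.
Below, $I$ and $J$ run over the nonempty finite sets of indices for which $K_I=\bigcap_{i\in I}K_i$ is nonempty.
Each $K_I$ is Stein compact, because finite intersections of Stein open sets are Stein.

\begin{definition}
An object of $\St(K_\bullet)$ is a family $L_I\in\St(K_I)$ with transitive morphisms
$L_I|_{K_J}\to L_J$ for $I\subset J$.
We denote by $\BDCSt(K_\bullet)$ the quotient of $\mathbf{K}^{\rm b}(\St(K_\bullet))$
by the complexes which are acyclic on each $K_I$.
We denote by $\BDCSt(K_\bullet)_{\rm cart}$ the full subcategory of complexes
whose transition morphisms have acyclic cones.
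\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use the language of \cite{Lur17}.
Let $\mathcal{C}_I$ be the stable $\infty$-category with homotopy category $\T(K_I)$
given by the embedding $\T(K_I)^{\rm op}\subset\BDC(\D_X|_{K_I})$.
With the restriction functors, the $\mathcal{C}_I$ define a cocartesian fibration over the ordered set of the $I$.
Let $\mathcal{C}$ be the stable $\infty$-category of its sections of uniformly bounded amplitude.
An object of $\mathcal{C}$ is a coherent family $(N_I)$ with morphisms $N_I|_{K_J}\to N_J$.

The restriction functors are t-exact, so truncations act termwise on $\mathcal{C}$.
The mapping space from $N$ to $N'$ is a limit of the mapping spaces from $N_I|_{K_J}$ to $N'_J$.
Hence the termwise conditions define a bounded t-structure on $\mathcal{C}$.
Its heart is the category of systems of objects of the $\A(K_I)$.
By Proposition \ref{prop:refl}, the termwise reflexive systems form a subcategory
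which is closed under kernels and equivalent to $\St(K_\bullet)$.

This subcategory satisfies (P).
Indeed, evaluation at $I$ has a left adjoint $\lambda_I$, where $\lambda_I(A)_J$ is $A|_{K_J}$ if $I\subset J$
and is zero otherwise.
For $N\in\mathcal{C}^{\le0}$, Theorem \ref{thm:main} gives morphisms $R_I\to N_I$,
with $R_I$ reflexive, inducing epimorphisms on $\SH^0$.
The sum $\bigoplus_I\lambda_I(R_I)$ is finite in each term, it is termwise reflexive,
and its morphism to $N$ induces an epimorphism on $\SH^0$.

By Lemma \ref{lem:res}, $\BDCSt(K_\bullet)$ is equivalent to the homotopy category of $\mathcal{C}$.
This equivalence preserves cohomology systems.
So $\BDCSt(K_\bullet)_{\rm cart}$ corresponds to the sections whose transition morphisms are isomorphisms.

Complexes of $\D_X$-modules satisfy descent for the covering $(K_i)$, since it is refined by an open covering.
Holonomicity is a local condition.
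By Lemma \ref{lem:basic} (2), the standard t-structures on the two sides of \eqref{eq:Ito}
give the same notion of uniform boundedness.
Hence these sections form the category $\BDChol(\D_X)^{\rm op}$.
\end{proof}

\subsection{Necessity of the Moishezon Condition}

We need a lemma on the exponents in the Levelt--Turrittin decomposition.

\begin{sublemma}\label{sub:int}
Let $A$ be a ring of convergent power series, with fraction field $\mathbb{K}$.
Let $M$ be a finitely generated torsion free $A((t))$-module with an $A$-linear connection $\partial_t$.
Assume that the exponents of $M\otimes\mathbb{K}((t))$ have the form $\sum_{j\ge1}a_{ij}t^{-j}$,
with $a_{ij}$ algebraic over $\mathbb{K}$.
Let $m\ge1$, and assume that $a_{ij}\in\CC$ for all $j>m$.
Then the $a_{im}$ are integral over $A$.
\end{sublemma}

\begin{proof}
Let $\sigma\ge m$ bound the orders of the exponents. We argue by induction on $\sigma$.
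The operator $\theta=t^{\sigma+1}\partial_t$ preserves a $\mathbb{K}[[t]]$-lattice $\Lambda_0$
of $M\otimes\mathbb{K}((t))$, and its eigenvalues on $\Lambda_0/t\Lambda_0$ are the $-\sigma a_{i\sigma}$.
Put $\Lambda=M\cap\Lambda_0$.
Embed $M$ in $A((t))^r$, where $r$ is its rank.
Then $\Lambda\subset t^{-k}A[[t]]^r$ for some $k$, so $\Lambda$ is finitely generated over $A[[t]]$.
Hence $\Lambda/t\Lambda$ is a finitely generated $\theta$-stable $A$-submodule of rank $r$ of $\Lambda_0/t\Lambda_0$.
So the $a_{i\sigma}$ are integral over $A$. This settles the case $\sigma=m$.

If $\sigma>m$, the eigenvalues are complex numbers.
Each $\Lambda/t^k\Lambda$ is then the direct sum of the generalized eigenspaces of $\theta$.
They are stable under $t$, because $[\theta,t]=t^{\sigma+1}$ and so ${\rm ad}\,\theta$ is nilpotent on $t$ modulo $t^k$.
In the limit we get a decomposition of $M$ such that $a_{i\sigma}$ takes a single value $a\in\CC$ on each summand.
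Twisting this summand by the connection with exponent $-at^{-\sigma}$ lowers $\sigma$.
\end{proof}

\begin{lemma}\label{lem:vert}
Let $X$ be compact and connected, and not Moishezon.
There is a germ of submersion $f:(X,x)\to(\CC^a,0)$ with $a<n$ such that
every meromorphic connection on $X$ is, near $x$, an inverse image by $f$.
\end{lemma}

\begin{proof}
The point $x$ will be chosen in a dense subset, so we may replace $X$ by a modification.
We may thus assume that the algebraic reduction is a holomorphic map $f:X\to B$ \cite[\S3]{Uen75}.
This means that $B$ is a projective manifold of dimension $a<n$, the fibers of $f$ are connected,
and every meromorphic function on $X$ comes from $B$.
By the theorem of G.~Fischer and O.~Forster \cite{FF79},
only finitely many irreducible hypersurfaces of $X$ dominate $B$. Let $E$ be their union.

For $k\ge0$ the sheaf $f_*\SO_X(kE)$ has rank one.
Indeed, it is generically generated by its rational sections, and these are meromorphic functions on $X$.
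Call $b\in B$ \emph{good} if $f$ is smooth over $b$, the fiber $X_b$ is not contained in $E$,
and $H^0(X_b;\SO(kE))=\CC$ for all $k\ge0$.
By Grauert's semicontinuity and base change theorems, the good points are obtained from
the smooth locus of $f$ in $B$ by removing countably many nowhere dense analytic subsets.
Fix $x\notin E$ such that $f(x)$ is good.

Let $\V$ be a meromorphic connection, and let $D$ be an irreducible component of its polar divisor through $x$.
Over the smooth locus we have $D=f^{-1}(H)$ for an irreducible hypersurface $H\subset B$.
Since $H$ contains a good point, the good points are dense in $H$.
At a general point of $D$, after a ramification along $H$, the connection $\V$ has a formal decomposition
with exponents $\varphi_i$ \cite{Mal96}.
We claim that the $\varphi_i$, modulo holomorphic functions, are constant along the fibers of $f$.

By density, it suffices to check this over a small disc transversal to $H$ at a general good point $b$.
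Let $t$ be a coordinate on a sufficiently ramified cover of this disc.
The poles of $\V$ then lie in $X_b\cup E$.
Near each $y\in X_b$ choose a product structure over the disc.
The exponents are $\sum_ja_{ij}t^{-j}$, with $a_{ij}$ algebraic over the fraction field of $\SO_{X_b,y}$.
Suppose that the claim fails, and let $m$ be the largest $j$ for which some $a_{ij}$ is not constant.
Since the higher coefficients are constant and $X_b$ is connected,
neither $m$ nor the multivalued function $\{a_{im}\}$ depends on the choices.
So the elementary symmetric functions of the $a_{im}$ are meromorphic functions on $X_b$.
By Sublemma \ref{sub:int} they are holomorphic off $E$.
As $b$ is good, they are constant. This contradiction proves the claim.

Let $\Lambda\subset\V$ be Malgrange's canonical lattice \cite{Mal96}.
It is a coherent $\SO_X$-module, and it consists of the sections which, at general points of the polar divisor,
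belong to the lattice given by the formal decomposition and the Deligne lattices of its regular parts.
Near $x$, the vector fields tangent to the fibers of $f$ are tangent to the polar divisor and kill the exponents.
Hence they preserve $\Lambda$.
A coherent sheaf with an integrable relative connection is locally the inverse image of
its sheaf of relatively flat sections \cite[I, Th\'eor\`eme 2.23]{Del70}.
The same then holds for $\V$.
In product coordinates the remaining derivations preserve the relatively flat sections of $\V$.
So $\V$ is an inverse image by $f$ near $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorem \ref{thm:main} gives (1) and the ``if'' part of (2).
We show that $\Psi$ is not essentially surjective for any other connected manifold $X$.

Suppose that $X$ is not compact.
Choose an infinite closed discrete set $\{x_k\}_{k\ge1}$.
The object $e(\bigoplus_k\CC_{x_k}^{\,k})$ of $\A(X)$ has stalks of unbounded dimension.
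By Proposition \ref{prop:refl} (2), the stalks of a bounded complex $\Phi(L^\bullet)$ have bounded dimension.

Suppose that $X$ is compact and not Moishezon, and take $x$ and $f$ from Lemma \ref{lem:vert}.
Near $x$, each $\Ph{}i(L)$ is an inverse image by $f$, since $F\mapsto\overline F$ commutes with submersions.
So the restriction of $\Phi(L^\bullet)$ to the fiber $f^{-1}(0)$ has constant cohomology near $x$.
This fiber has positive dimension, so $\Phi(L^\bullet)$ cannot represent $e(\CC_x)$.
\end{proof}

\end{document}
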